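\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BF{{\mathbb F}}
\def\BP{{\mathbb P}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CK{{\mathcal K}}
\def\CM{{\mathcal M}}
\def\CR{{\mathcal R}}
\def\CV{{\mathcal V}}
\def\CW{{\mathcal W}}
\def\fL{{\mathfrak L}}
\def\fZ{{\mathfrak Z}}
\def\sT{{\mathsf T}}
\def\bd{{\mathbf d}}
\def\br{{\mathbf r}}
\def\bu{{\mathbf u}}
\def\bx{{\mathbf x}}
\def\bla{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\def\Kint{K^{\mathrm{int}}}
\def\Kcpt{K^{\mathrm{cpt}}}
\def\Kloc{K^{\mathrm{loc}}}
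\def\Vint{V^{\mathrm{int}}}
\def\vac{|\emptyset\rangle}
\def\glnhat{U_q(\widehat{\mathfrak{gl}}_n)}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\title{Parabolic affine Laumon spaces and dual Verma modules over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a dual PBW basis of the non-localized equivariant K-theory of moduli spaces of framed parabolic sheaves of arbitrary type, and identify this K-theory with the dual of a Verma module given by explicit relations. The identification holds over the integers, so it survives every specialization of the equivariant parameters. For full flags the basis theorem is due to Shen. As applications we obtain the dual Verma modules of Negu\c{t}'s deformed $W$-algebras at all lowest weights, and those of $\glnhat$ at all levels and all $q$, including the critical level and roots of unity.
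\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Affine Laumon space}
Fix $n\geq1$ and $\br=(r_1,\dots,r_n)\in\BZ_{\geq0}^n$. A framed parabolic sheaf of type $\br$ is a chain
\[
\CF_n(-D)\subset\CF_1\subset\dots\subset\CF_n,\qquad D=\BP^1\times\{0\},
\]
of torsion-free sheaves on $\BP^1\times\BP^1$, identified with a standard chain at infinity, whose successive quotients have ranks $r_1,\dots,r_n$ along $D$. The moduli space is a disjoint union of smooth varieties $\CM_\bd$, $\bd\in\BZ_{\geq0}^n$, acted on by a torus $\sT$. We study
\[
\Kint=\bigoplus_\bd K_\sT(\CM_\bd),\qquad \Kloc=\Kint\otimes_{K_\sT(\mathrm{pt})}\operatorname{Frac}K_\sT(\mathrm{pt}).
\]

For $\br=(1,\dots,1)$ these are the affine Laumon spaces, and $\Kloc$ is the universal Verma module of $\glnhat$ \cite{BF,Ts,NAff}. Shen determined the lattice $\Kint$ inside it: the dual PBW vectors form a basis \cite[Theorem 4.1]{Shen}. In \cite[Corollary 4.2]{Shen} this is used to specialize $\Kint$ to a dual Verma module when $q$ is generic and the level is not critical. See \cite[Section 6]{BMRT} for the cohomological picture.

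\subsection{Arbitrary parabolic type}
For general $\br$, the AGT correspondence with a surface defect predicts that a deformed $W$-algebra replaces $\glnhat$. A shifted quantum toroidal algebra acts on $\Kloc$ \cite{FT}, and Negu\c{t} showed that its upper half acts through an explicit quotient $\CW^\br$ \cite{NPar}. This quotient is a deformed $W$-algebra when all $r_i$ are equal \cite{NW,NRect}, and it is his candidate for one in general. For $n=1$, $\Kloc$ is the generic Verma module \cite{NW}. In cohomology, there is a non-localized theorem for principal $W$-algebras \cite{BFN}, the finite analogue is treated in \cite{BFFR,Nak}, and characters are compared in \cite{CDM}.

We determine $\Kint$ for every $n$ and $\br$. To an interval $I=[i;j)$ and an integer $k\geq0$ one attaches a Hecke operator $e_{I,k}$. These operators generate a shuffle algebra $U^+$ over $\BZ[q_1^{\pm1},q_2^{\pm1}]$. Theorem \ref{main} describes the lattice dual to $\Kint$ in two ways.
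\begin{itemize}
\item It has a basis of ordered monomials in the $e_{[i;j),k}$ with $0\leq k<r_i$, applied to the vacuum.
\item It is the $U^+$-module generated by the vacuum subject only to the relations \eqref{trunc}. These are the relations that $\CW^\br$ imposes on a lowest weight vector.
\end{itemize}
No scalar is inverted, so both descriptions hold after any specialization and in any characteristic.

It follows that $\Kint$ gives the dual Verma module of $\CW^\br$ at every value of the framing parameters (Corollary \ref{corW}). For $\br=(1,\dots,1)$ we recover Shen's basis theorem, and obtain the dual Verma module of $\glnhat$ with no condition on $q$ or on the level (Corollary \ref{corgl}). We also obtain an integral PBW theorem for $U^+$ (Corollary \ref{corPBW}). Other integral shuffle algebras, defined by the nilpotency of one matrix rather than two, are studied in \cite{NInt,JN}.

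\subsection{Strategy of proof}
The proof in \cite{Shen} rests on the boundedness of normalized matrix coefficients in all limits of the equivariant parameters. This fails once powers of tautological line bundles are inserted, as they must be when some $r_i>1$. We instead prove two spanning statements and compare ranks.

First, the vacuum generates the K-theory of the compact core of $\CM_\bd$. The correspondences that add and remove a box are the projectivized cokernel and kernel of a single map of vector bundles, and their K-groups can be compared. This step is a K-theoretic form of the projectivization formula of Jiang and Leung \cite{JL}. We prove directly the version we need, in which the base is singular.

Second, the PBW vectors span the Verma module. For this we use functions with one or two marked variables. The operators on them satisfy a colored version of the relations in the algebra $\mathbb B_{q,t}$ of Carlsson, Gorsky and Mellit \cite{CGM}, whose connection with the elliptic Hall algebra is worked out in \cite{GGS}. From these relations we derive a straightening law without denominators.

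\section{Parabolic Laumon spaces and the shuffle algebra}
Colors are elements of $\BZ/n\BZ$, and $\varsigma_i\in\BZ^n$ is the basis vector of color $i$. We write $K_\sT$ for the Grothendieck group of equivariant coherent sheaves.

\subsection{Parabolic affine Laumon space}

\subsubsection{Quiver description}
Take colored vector spaces $V=\bigoplus V_i$ and $W=\bigoplus W_i$ of dimensions $\bd$ and $\br$. Consider maps
\[
X:V_i\to V_i,\quad Y:V_{i-1}\to V_i,\quad A:W_i\to V_i,\quad B:V_{i-1}\to W_i
\]
such that $XY-YX+AB=0$ and $A(W)$ generates $V$ under $X$ and $Y$. The quotient by $\prod GL(V_i)$ is $\CM_\bd$. It is a union of components of the $\BZ/n\BZ$-fixed locus of a moduli space of framed sheaves, so it is smooth and projective over the affine quotient \cite{FR,NY}.

The spaces $V_i$ descend to tautological bundles $\CV_i$. The torus $\sT$ has basic characters $q_1,q_2$ and $u_{i,k}$ $(0\leq k<r_i)$, the latter being the weights of $W_i$. Put $t=q_1q_2$. The action is the one for which
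\[
X:q_1\CV_i\to\CV_i,\quad Y:q_2\CV_{i-1}\to\CV_i,\quad A:W_i\to\CV_i,\quad B:t\CV_{i-1}\to W_i
\]
are equivariant. Set
\[
\BZ_q=\BZ[q_1^{\pm1},q_2^{\pm1}],\quad \BZ_\bu=\BZ_q[u_{i,k}^{\pm1}],\quad \BF_\bu=\operatorname{Frac}\BZ_\bu,\quad P_i(z)=\prod_k(z-u_{i,k}).
\]

\subsubsection{Fixed points and the core}
The $\sT$-fixed points are indexed by tuples of partitions $\bla=(\lambda^{i,k})_{0\leq k<r_i}$. The box in column $a\geq0$ and row $b\geq0$ of $\lambda^{i,k}$ has color $i+b$ and contributes the weight $u_{i,k}q_1^aq_2^b$ to $\CV_{i+b}$. The point $\bla$ lies in $\CM_{|\bla|}$, where $|\bla|$ counts the boxes of each color.

The \emph{core} $\fL_\bd\subset\CM_\bd$ is the locus where $B=0$ and $X,Y$ are nilpotent. Put $\Kcpt=\bigoplus_\bd K_\sT(\fL_\bd)$. The following duality is standard.

\begin{lemma}\label{dual}
The $\BZ_\bu$-modules $K_\sT(\CM_\bd)$ and $K_\sT(\fL_\bd)$ are free of rank $\#\{\bla:|\bla|=\bd\}$. The pairing $(\gamma,\gamma')=\chi(\gamma\otimes\gamma')$ between them is perfect.
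\end{lemma}

\begin{proof}
Functions on the affine quotient are generated by traces of words $m(X,Y)$ and by entries of $B\,m(X,Y)A$. Their common zero locus is $\fL_\bd$, which is therefore projective. Choose a generic cocharacter that scales $X$ and $Y$ with positive weights much larger than its weights on $W$. It contracts the affine quotient to a point. Hence the attracting cells $C^+_\bla$ pave $\CM_\bd$ and the repelling cells $C^-_\bla$ pave $\fL_\bd$. The structure sheaves of their closures span the two K-groups.

Order the fixed points by the weight of an ample equivariant line bundle. The boundary of $C^+_\bla$ contains only fixed points strictly on one side of $\bla$, and the boundary of $C^-_\bla$ only fixed points strictly on the other side. The closures of $C^+_\bla$ and $C^-_\bla$ meet only at $\bla$, and transversally. So the matrix of the pairing on the two spanning sets is unitriangular, which proves both claims.
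\end{proof}

By the localization theorem we may regard $\Kcpt\subset\Kint$ as dual lattices in $\Kloc$.

\subsubsection{Hecke correspondences}
On $\CM_\bd$ there is a complex
\[
t\CV_{i-1}\xrightarrow{\ \alpha=(Y,-X,B)\ }q_1\CV_i\oplus q_2\CV_{i-1}\oplus W_i\xrightarrow{\ \beta=(X,Y,A)\ }\CV_i .
\]
Since $\beta$ is surjective, $\CE_i=\ker\beta$ is a vector bundle of rank $d_{i-1}+r_i$. We view $\alpha$ as a map $t\CV_{i-1}\to\CE_i$.

Let $\fZ_{\bd,i}$ parametrize a point of $\CM_\bd$ together with a line $L\subset V_i$ killed by $X$, $Y$ and $B$. Forgetting $L$ and dividing by $L$ give maps
\[
\pi_+:\fZ_{\bd,i}\to\CM_\bd,\qquad \pi_-:\fZ_{\bd,i}\to\CM_{\bd-\varsigma_i}.
\]
The two cores have the same preimage, which we denote by $\fZ^\circ_{\bd,i}$. Over $\CM_\bd$ we have the following descriptions.
\begin{itemize}
\item[(H1)] $\fZ_{\bd,i-1}$ is the space of lines $L'\subset\CV_{i-1}$ with $\alpha(tL')=0$.
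\item[(H2)] $\fZ_{\bd+\varsigma_i,i}$ is the zero locus of $t\CV_{i-1}\to\CE_i\to L$ in the bundle $\BP(\CE_i)$ of rank one quotients $\CE_i\to L$.
\end{itemize}
The first is the definition. For the second, let $V^+$ be a point with $V^+/L=V$. Its map $\beta$ factors through the middle term of the complex of $V$, and so restricts to a surjection $\CE_i\to L$. The equation $\beta\alpha=0$ for $V^+$ says that this surjection kills the image of $\alpha$. Conversely, $V_i^+$ is recovered as the quotient of the middle term by $\ker(\CE_i\to L)$.

\subsection{The algebra \texorpdfstring{$U^+$}{U+}}

\subsubsection{Generators}
For colored variables $x,z$, put
\begin{align*}
\omega_0(x,z)&=\frac{z-x}{z-q_1x}\quad\text{if }\col z=\col x,\\
\theta(x,z)&=\frac{z-q_2x}{z-tx}\quad\text{if }\col z=\col x+1.
\end{align*}
Each function equals $1$ when its color condition fails. Let $\omega=\omega_0/\theta$. An argument that is a set of variables stands for the product over that set.

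Consider rational functions $F(\bx;z_1,\dots,z_\ell)$ over $\BF_\bu$ that are symmetric in the variables of each color in $\bx$. We call $z_1,\dots,z_\ell$ \emph{marked}. Let $\CR_\ell$ be the direct sum of these spaces over all numbers and colors of variables. An element of a single summand is \emph{homogeneous}, and its \emph{size} is its total number of variables. All submodules below are $\BZ_\bu$-submodules spanned by homogeneous elements.

Define $d_+^i:\CR_0\to\CR_1$, $d_-:\CR_1\to\CR_0$ and $y:\CR_1\to\CR_1$ by
\begin{gather*}
d_+^iF=F(\bx)\,\omega(\bx,z),\qquad d_-F=\sum_{x\in\bx}F(\bx\setminus x;x),\\
yF=\omega(\bx,z)\sum_{x\in\bx}\frac{F(\bx\setminus x;x)}{z-tx}.
\end{gather*}
In each sum, $x$ runs over the variables of the color required by $F$. The new variable $z$ has color $i$ in $d^i_+F$ and color $\col x+1$ in $yF$. We also write $z$ for multiplication by the marked variable. We omit the color of $d_+$ when it is arbitrary or clear from the context.

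For $I=[i;j)$ with $1\leq i\leq n$ and $|I|=j-i>0$, and for a polynomial $h$, set
\begin{equation}\label{gen}
e_I[h]=d_-\,y^{|I|-1}\,h(z)\,d_+^i,\qquad e_{I,k}=e_I[z^k]\quad(k\geq0).
\end{equation}
This operator has degree $\varsigma_i+\dots+\varsigma_{j-1}$. For the shuffle product
\[
(F*G)(\bx)=\sum_{\bx=\bx'\sqcup\bx''}F(\bx')\,G(\bx'')\,\omega(\bx'',\bx'),
\]
it is left multiplication by
\begin{equation}\label{kernel}
e_I[h]\,1=\operatorname{Sym}\Bigg[\frac{h(x_i)}{\prod_{a=i}^{j-2}(x_{a+1}-tx_a)}\prod_{i\leq a<b<j}\omega(x_a,x_b)\Bigg],\qquad\col x_a=a.
\end{equation}
Up to normalization these are the shuffle elements of \cite{NTor,NPar}. Let $U^+$ be the $\BZ_q$-algebra generated by all $e_{I,k}$. It does not depend on $\br$. Applying operators to $1$ identifies $U^+\otimes_{\BZ_q}\BZ_\bu$ with a submodule $S_0\subset\CR_0$.

\subsubsection{Universal Verma module}
Let $J\subset S_0$ be the left ideal generated by all $e_{[i;j)}[z^kP_i(z)]$. The \emph{universal Verma module} is $\Vint=S_0/J$. Thus it is generated by a vector $\vac$ with defining relations
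\begin{equation}\label{trunc}
e_{[i;j)}[z^kP_i(z)]\,\vac=0\qquad(j>i,\ k\geq0).
\end{equation}
Section \ref{secspec} compares it with Verma modules defined by induction.

\subsubsection{PBW vectors}
Order the pairs $g=([i;j),k)$ by the lexicographic order $\prec$ on the triples $(i-j,\,i,\,k)$. In particular, longer intervals come first. A monomial $e_{g_1}\cdots e_{g_s}$ is \emph{ordered} if $g_1\preceq\dots\preceq g_s$.

Given $\bla$, attach the generator $e_{[i;i+m),k}$ to each column of height $m$ in $\lambda^{i,k}$. Let $e_\bla$ be the ordered product of these generators, and put $|e_\bla\rangle=e_\bla\vac$. This is a bijection between fixed points and ordered monomials whose factors all satisfy $k<r_i$.

\begin{example}
Let $\br=(2,1)$. Suppose $\lambda^{1,0}$ has columns of heights $2$ and $1$, $\lambda^{1,1}$ has one column of height $3$, and $\lambda^{2,0}$ has one column of height $2$. Then
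\[
e_\bla=e_{[1;4),1}\,e_{[1;3),0}\,e_{[2;4),0}\,e_{[1;2),0}.
\]
\end{example}

\subsection{Action on \texorpdfstring{$K_\sT(\CM_\bd)$}{K-theory}}
We use the same letters for the following geometric operators. On $K_\sT(\fZ_{\bd,i})$, let $z$ be multiplication by $L$ and let $d_-=\pi_{+*}$. The other two operators take values in $K_\sT(\fZ_{\bd+\varsigma_i,i})$.
\begin{itemize}
\item For $\gamma\in K_\sT(\CM_\bd)$, pull $\gamma$ back to $\BP(\CE_i)$ and tensor it with the Koszul complex of $t\CV_{i-1}\to L$. The homology lives on $\fZ_{\bd+\varsigma_i,i}$ by (H2). Its class times $L^{1-r_i}$ is $d_+^i\gamma$.
\item For $\gamma'\in K_\sT(\fZ_{\bd,i-1})$, pull $\gamma'$ back to $\fZ_{\bd,i-1}\times_{\CM_\bd}\BP(\CE_i)$ and tensor it with the Koszul complex of $t(\CV_{i-1}/L')\to L$, which is defined by (H1). Push the homology forward to $\fZ_{\bd+\varsigma_i,i}$. The result times $L^{-r_i}$ is $y\gamma'$.
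\end{itemize}
Both constructions make sense over any invariant locally closed subset of $\CM_\bd$. They commute with pushforward from closed subsets and with restriction to open ones. So \eqref{gen} defines operators $e_{I,k}$ that preserve both $\Kint$ and $\Kcpt$. By Lemma \ref{dual}, their transposes $f_{I,k}$ preserve both lattices as well.

For a vector bundle $\CE$ put $c_\CE(z)=\sum_j(-1)^j[\Lambda^j\CE]\,z^{\rk\CE-j}$. Writing $\CV$ for the set of Chern roots of all the $\CV_i$, define
\[
\psi_i(z)=\frac{c_{\CE_i}(z)}{c_{t\CV_{i-1}}(z)}=\frac{P_i(z)}{\omega(\CV,z)},\qquad\col z=i .
\]
The coefficients of its expansion at $z=\infty$ also preserve both lattices.

\begin{lemma}\label{Phi}
There is a unique $\BZ_\bu$-linear map $\Phi:\Vint\to\Kcpt$ that sends $\vac$ to the class of the point $\CM_0$ and commutes with all $e_{I,k}$.
\end{lemma}

\begin{proof}
Let $\Res$ denote the coefficient of $z^{-1}$ in the expansion at infinity. For a polynomial $h$, the pushforward of $L^{1-\rk\CE}h(L)$ from $\BP(\CE)$ is $\Res h(z)/c_\CE(z)$. Hence, for a polynomial $h(\bx;z)$ that is color-symmetric in $\bx$,
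\begin{align*}
\chi\big(h(\pi_-^*\CV;L)\cdot d^i_+\gamma\big)&=\chi\Big(\gamma\cdot\Res\frac{h(\CV;z)}{\psi_i(z)}\Big),\\
\chi\big(h(\pi_-^*\CV;L)\cdot y\gamma'\big)&=\chi\Big(\gamma'\cdot\Res\frac{h(\CV;z)}{(z-tL')\,\psi_i(z)}\Big).
\end{align*}
Also $\pi_+^*\CV=\pi_-^*\CV\sqcup\{L\}$. Let $E$ be a monomial of degree $\bd$ in the $e_{I,k}$, and apply these rules to its factors in turn. If $|q_1|,|q_2|,|u_{i,k}|<1$, each residue is an integral over the unit circle. For every color-symmetric polynomial $h$ we get
\[
\big(h(\CV),E[\CM_0]\big)=\frac1{\prod_i d_i!}\int_{|x|=1}h(\bx)\,(E1)(\bx)\prod_{x\in\bx}\frac{dx}{2\pi\sqrt{-1}\,P_{\col x}(x)}.
\]
The classes $h(\CV)$ form a ring that separates the fixed points, so they span $\Kloc$ in degree $\bd$. Therefore every linear relation among the functions $E1$ holds among the classes $E[\CM_0]$. Finally, \eqref{trunc} holds in $\Kcpt$ because $P_i(L)=0$ on $\fZ_{\varsigma_i,i}=\BP(W_i)$.
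\end{proof}

\section{\texorpdfstring{$K_\sT(\CM_\bd)$}{K-theory} and the dual Verma module}

\begin{theorem}\label{main}
Let $n\geq1$ and $\br\in\BZ_{\geq0}^n$ be arbitrary.
\begin{enumerate}
\item[(1)] The vectors $|e_\bla\rangle$ form a $\BZ_\bu$-basis of $\Vint$, and $\Phi:\Vint\to\Kcpt$ is an isomorphism.
\item[(2)] Let $\{|e_\bla\rangle^*\}$ be the basis of $\Kloc$ dual to $\{\Phi|e_\bla\rangle\}$. For every $\bd$, the vectors $|e_\bla\rangle^*$ with $|\bla|=\bd$ lie in $K_\sT(\CM_\bd)$ and form a $\BZ_\bu$-basis of it.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corspec}
Let $\Bbbk$ be any commutative $\BZ_\bu$-algebra. Then $\Kcpt\otimes\Bbbk$ is the $U^+\otimes\Bbbk$-module with generator $\vac$ and defining relations \eqref{trunc}. Its graded dual is $\Kint\otimes\Bbbk$, with $e_{I,k}$ and $f_{I,k}$ transposed to each other. In particular, a vector of $\Kint\otimes\Bbbk$ killed by all $f_{I,k}$ is a multiple of the vacuum.
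\end{corollary}

\begin{corollary}\label{corPBW}
The ordered monomials in all the $e_{I,k}$ form a $\BZ_q$-basis of $U^+$.
\end{corollary}

\noindent All three statements are proved in Section \ref{secproof}.

\subsection{Generation by the vacuum}
We use the following form of d\'evissage. Consider a map between K-groups of varieties over a base $\Sigma$, compatible with closed pushforward and open restriction in $\Sigma$. By the localization sequence, it is onto if it is onto over a closed invariant subset and over its complement.

\begin{lemma}\label{flip}
For all $\bd$ and $i$,
\[
K_\sT(\fZ^\circ_{\bd+\varsigma_i,i})=\sum_{k=0}^{r_i-1}z^kd_+^iK_\sT(\fL_\bd)+y\,K_\sT(\fZ^\circ_{\bd,i-1}).
\]
\end{lemma}

\begin{proof}
By d\'evissage we may replace $\fL_\bd$ by a reduced stratum $\Sigma$ on which $\alpha:t\CV_{i-1}\to\CE_i$ has constant rank. Its kernel $\CK$ and cokernel $\CC$ are then vector bundles, of ranks $a$ and $a+r_i$ say. Over $\Sigma$, the space (H1) is the bundle of lines $\ell=tL'\subset\CK$, with projection $\pi_+$, and the space (H2) is $\BP(\CC)$.

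The Koszul complex of $\operatorname{im}\alpha\to L$ resolves the structure sheaf of $\BP(\CC)$, which is flat over $\Sigma$. The kernels $\CK$ and $\CK/\ell$ of the two maps onto $\operatorname{im}\alpha$ contribute excess factors. Omitting pullbacks to $\BP(\CC)$, we obtain
\[
d_+^i\gamma=z^{1-r_i-a}c_\CK(z)\,\gamma,\qquad y\gamma'=z^{1-r_i-a}\,\pi_{+*}\Big(\frac{c_\CK(z)-c_\CK(\ell)}{z-\ell}\,\gamma'\Big).
\]
Here the fraction is the polynomial $c_{\CK/\ell}(z)$.

Take $\gamma'=\ell^{j+1}\pi_+^*\gamma$ with $0\leq j<a$. We have $\pi_{+*}\ell^b=0$ for $0<b<a$, and $\pi_{+*}\ell^a=\pm\det\CK$. Thus $y\gamma'=z^{1-r_i-a}h_j(z)\gamma$, where $h_j$ is a polynomial of degree $j$ with invertible leading coefficient. The monic polynomials $z^kc_\CK(z)$ with $k<r_i$ supply the degrees $a,\dots,a+r_i-1$. So the right side of the lemma contains $z^bK_\sT(\Sigma)$ for $\rk\CC$ consecutive values of $b$. By the projective bundle theorem these subgroups span $K_\sT(\BP(\CC))$.
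\end{proof}

\begin{proposition}\label{onto}
The map $\Phi$ is surjective.
\end{proposition}

\begin{proof}
Let $\bd\neq0$. At a point of $\fL_\bd$, the commuting nilpotent operators $X,Y$ have a common kernel vector of some color $j$. Stratify $\fL_\bd$ by the dimensions of these common kernels. Over each stratum, some $\fZ^\circ_{\bd,j}$ is a nonempty projective bundle, so pushforward from it is onto. By d\'evissage,
\[
K_\sT(\fL_\bd)=\sum_jd_-K_\sT(\fZ^\circ_{\bd,j}).
\]
Iterating Lemma \ref{flip} shows that the right side is spanned by classes $d_-y^mz^kd_+^i\gamma=e_{[i;i+m+1),k}\gamma$, with $\gamma\in\Kcpt$ of smaller degree. Induction on $\bd$ finishes the proof.
\end{proof}

\subsection{Functions with two marked variables}

\subsubsection{Operators and relations}
Define $d_+^i:\CR_1\to\CR_2$, $d_-:\CR_2\to\CR_1$ and $\phi:\CR_2\to\CR_2$ by
\begin{gather*}
d_+^iF=F(\bx;z_1)\,\omega(\bx,z_2),\qquad d_-F=\sum_{x\in\bx}F(\bx\setminus x;x,z)\,\omega_0(x,z),\\
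\phi F=\omega(\bx,z_2)\sum_{x\in\bx}\frac{F(\bx\setminus x;x,z_1)\,\omega_0(x,z_1)}{z_2-tx}.
\end{gather*}
The variable $z_2$ has color $i$ in $d_+^iF$ and color $\col x+1$ in $\phi F$.

Let $s$ exchange the two marked variables together with their colors. On a summand of $\CR_2$, put $\delta=1$ if the marked colors agree and $\delta=0$ otherwise. Define
\[
T=s+\delta(1-q_1)\frac{z_1}{z_2-z_1}(s-1),\qquad y_1=T^{-1}\phi,\qquad y_2=\phi T .
\]
For $\delta=1$, $T$ is a Demazure--Lusztig operator. It is linear over symmetric functions of $z_1,z_2$ and satisfies
\begin{equation}\label{Tlin}
T1=1,\qquad Tz_1=z_2+(1-q_1)z_1,\qquad Tz_2=q_1z_1 .
\end{equation}
For either value of $\delta$ we have $T^2=q_1^\delta+\delta(1-q_1)T$. For a polynomial $h(z_1,z_2)$ we also have
\begin{equation}\label{leib}
T^{\pm1}h=s(h)\,T^{\pm1}+\delta\, b_\pm\frac{s(h)-h}{z_2-z_1},
\end{equation}
where $b_+=(1-q_1)z_1$ and $b_-=(q_1^{-1}-1)z_2$. We write $\doteq$ for equality, or congruence, up to a power of $q_1$.

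\begin{lemma}\label{rels}
The following relations hold on homogeneous elements:
\begin{gather}
z_1d_+=d_+z,\qquad d_-z_2=zd_-,\qquad z_1\phi=\phi z_2,\label{R1}\\
zy=tyz+d_+d_-,\qquad z_2\phi=t\phi z_1+d_+d_-,\label{R2}\\
d_-d_+^i=d_+^id_-+\epsilon\,(t-q_2)\,yz\quad\text{on }\CR_1,\label{R3}\\
Td_+^id_+^j=d_+^jd_+^i,\qquad d_-d_-T=d_-d_-,\label{R4}\\
y_1d_+\doteq d_+y,\qquad d_-y_2=yd_-,\qquad T\phi^2=\phi^2T.\label{R5}
\end{gather}
In \eqref{R3}, $\epsilon=1$ if the marked color is $i-1$, and $\epsilon=0$ otherwise. In particular, $y_1y_2=y_2y_1=\phi^2$.
\end{lemma}

\begin{proof}
Relations \eqref{R1}, \eqref{R2} and the first part of \eqref{R4} are immediate from the definitions. For the others we use
\begin{equation}\label{theta}
\omega(\bx\setminus x,z)\,\omega_0(x,z)=\omega(\bx,z)\,\theta(x,z).
\end{equation}
This gives \eqref{R3}, since $\theta(x,z)=1+\epsilon(t-q_2)x/(z-tx)$.

For $F\in\CR_2$ and a function $\kappa$ of two variables, put
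\[
\langle F,\kappa\rangle=\sum_{x\neq x'}F(\bx\setminus\{x,x'\};x,x')\,\omega_0(x,x')\,\kappa(x,x').
\]
We claim that $\langle TF,\kappa\rangle=\langle F,T\kappa\rangle$. For $\delta=0$ this is a relabeling. For $\delta=1$, the operator $\Pi=T+q_1$ takes values in symmetric functions, and
\[
(1+s)\big(G\,\omega_0(z_1,z_2)\big)=\omega_0(z_1,z_2)\,\omega_0(z_2,z_1)\,\Pi G.
\]
The claim then follows from $\Pi((\Pi F)\kappa)=\Pi F\cdot\Pi\kappa=\Pi(F\,\Pi\kappa)$. Taking $\kappa=1$ proves the second part of \eqref{R4}.

Now expand both sides of each relation in \eqref{R5}, using \eqref{theta} and the claim. The three relations reduce respectively to
\begin{gather*}
T_z\frac1{z_1-tx}=q_1^\delta\,\frac{\theta(x,z_1)}{z_2-tx},\qquad
T_x\frac{\theta(x',z)}{z-tx}=\frac1{z-tx'},\\
(T_z-T_x)\frac{\theta(x',z_1)}{(z_1-tx)(z_2-tx')}=0,
\end{gather*}
where $T_z$ acts on $(z_1,z_2)$ and $T_x$ acts on $(x,x')$. If $\delta=0$, every $\theta$ here equals $1$ and the identities are clear. If $\delta=1$, pass to symmetric denominators and apply \eqref{Tlin}. The first two identities become
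\[
T_z(z_2-tx)=q_1(z_1-q_2x),\qquad T_x(z-q_2x')=z-tx.
\]
In the third, the numerator is $z_1z_2+q_2txx'-q_2(q_1z_1x+z_2x')$. Both $T_z$ and $T_x$ send the expression in parentheses to $q_1\big(z_2x+z_1x'+(1-q_1)z_1x\big)$.
\end{proof}

Iterating \eqref{R2} gives
\begin{equation}\label{R2k}
\begin{aligned}
z^ky&=t^kyz^k+\sum_{a+b=k-1}t^bz^ad_+d_-z^b,\\
z_2^k\phi&=t^k\phi z_1^k+\sum_{a+b=k-1}t^bz_2^ad_+d_-z_1^b.
\end{aligned}
\end{equation}
For a submodule $G\subset\CR_1$, put $G^{<k}=\sum_{0\leq l<k}z_2^ld_+G\subset\CR_2$.

\begin{lemma}\label{pass}
Suppose $G$ is stable under $y$, $z$ and all $d^i_+d_-$. Then, for homogeneous $\xi\in G$,
\[
y_1z_2^kd_+\xi\doteq z_2^kd_+y\xi\pmod{G^{<k}+\phi G^{<k}}.
\]
\end{lemma}

\begin{proof}
By \eqref{R1} and \eqref{leib},
\[
y_1z_2^kd_+\xi=T^{-1}z_1^k\phi d_+\xi=z_2^ky_1d_+\xi+\delta(q_1^{-1}-1)\sum_{l=1}^kz_2^l\phi z_2^{k-l}d_+\xi .
\]
Relation \eqref{R5} identifies the first term. Apply \eqref{R2k} to $z_2^l\phi$ in the remaining terms. They become combinations of
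\[
\phi z_2^{k-l}d_+z^l\xi\qquad\text{and}\qquad z_2^ad_+z^{k-l}d_-d_+z^b\xi\quad(a<l).
\]
The first lies in $\phi G^{<k}$. The second lies in $G^{<k}$, because $G$ is stable under $d_-d_+$ by \eqref{R3}.
\end{proof}

\subsubsection{Stable submodules}
Call a triple of submodules of $\CR_0,\CR_1,\CR_2$ \emph{stable} if it is preserved by all of $d_\pm$, $y$, $z$, $\phi$, $T$, $z_1$, $z_2$. By the quadratic relation it is then preserved by $T^{-1}$. Put
\[
S_1=\sum_{m,k\geq0}y^mz^kd_+S_0,\qquad S_2=\sum_{m,k\geq0}y_2^mz_2^kd_+S_1 .
\]

\begin{lemma}\label{Sstable}
The triple $(S_0,S_1,S_2)$ is stable.
\end{lemma}

\begin{proof}
We have $d_-S_1\subset S_0$ by \eqref{gen}, and then $zS_1\subset S_1$ by \eqref{R2}. Since $d_-y_2^mz_2^kd_+=y^mz^kd_-d_+$, relation \eqref{R3} gives $d_-S_2\subset S_1$.

Let $S_2^N$ be the part of $S_2$ of size $N$. Assume by induction that the parts of smaller size are preserved by $T,z_1,z_2$. Then
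\[
S_2^N=\phi S_2^{N-1}+\sum_kz_2^kd_+S_1^{N-1}.
\]
In particular, $\phi S_2^{N-1}\subset S_2^N$. By \eqref{R1} and \eqref{R2}, $S_2^N$ is preserved by $z_1$ and $z_2$. As a module over polynomials in $z_1,z_2$, it is generated by elements of
\[
\phi^2S_2^{N-2},\qquad\phi d_+S_1,\qquad d_+yS_1,\qquad d_+d_+S_0 .
\]
By \eqref{R4}, \eqref{R5} and the quadratic relation, $T$ preserves the span of these generators. So it preserves $S_2^N$ by \eqref{leib}.
\end{proof}

The next lemma says that manipulating marked variables produces no relations beyond those already in $J$.

\begin{lemma}\label{Jstable}
There is a stable triple $(J,J_1,J_2)$ with $P_i(z)d_+^i1\in J_1$ for all $i$.
\end{lemma}

\begin{proof}
Let $J_1$ be spanned by the homogeneous $\xi\in S_1$ such that $d_-y^mz^k\xi\in J$ for all $m,k\geq0$. It contains $P_i(z)d_+^i1$ and $d_+J$, and $d_-J_1\subset J$. It is preserved by $z$, and by $y$ because of \eqref{R2k}. Let $J_2$ be the smallest submodule that contains all $z_2^kd_+J_1$ and is preserved by $T$ and $\phi$.

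\emph{Step 1: $d_-d_-J_2\subset J$.} Let $Q$ be spanned by the homogeneous $\eta\in S_2$ such that $d_-d_-y_2^ay_1^b\eta\in J$ for all $a,b\geq0$. It is preserved by the commuting operators $y_1,y_2$. We have
\[
y_1T=T^{-1}y_2,\qquad y_2T=q_1^\delta Ty_1+\delta(1-q_1)y_2 .
\]
These rules and the quadratic relation move $T$ to the left in $d_-d_-y_2^ay_1^bT$, where \eqref{R4} absorbs it. So $Q$ is preserved by $T$, and hence by $\phi=Ty_1$.

It now suffices to prove $z_2^kd_+J_1\subset Q$, which we do by induction on $k$. The induction hypothesis gives $J_1^{<k}+\phi J_1^{<k}\subset Q$. For homogeneous $\xi\in J_1$, Lemma \ref{pass} then gives $y_1^bz_2^kd_+\xi\doteq z_2^kd_+y^b\xi$ modulo $Q$. Therefore
\[
d_-d_-y_2^ay_1^bz_2^kd_+\xi\doteq d_-y^az^k\,d_-d_+y^b\xi\pmod J .
\]
The right side lies in $J$, since $d_-d_+y^b\xi\in J_1$ by \eqref{R3}.

\emph{Step 2: $J_2$ is preserved by $z_1,z_2$, and $d_-J_2\subset J_1$.} Assume both claims in size $N-1$. By \eqref{R1} and \eqref{R2}, the module
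\[
H=\phi J_2^{N-1}+\sum_kz_2^kd_+J_1^{N-1}
\]
is preserved by $z_1,z_2$. By \eqref{leib}, so is $J_2^N=H+TH$. For $\eta\in J_2^N$, Step 1 now gives
\[
d_-y^mz^k\,d_-\eta=d_-d_-y_2^mz_2^k\eta\in J .
\]
Hence $d_-\eta\in J_1$.
\end{proof}

\subsection{Straightening}
For $g=(I,k)$ with $I=[i;j)$, put $F_g=\sum_{g'\prec g}e_{g'}S_0$.

\begin{proposition}\label{straight}
\begin{enumerate}
\item[(1)] If $g'\prec g$, then $e_ge_{g'}S_0\subset F_g$.
\item[(2)] If $k\geq r_i$, then $e_gS_0\subset F_g+J$.
\end{enumerate}
\end{proposition}

\begin{proof}
All elements below are homogeneous. Put
\[
N_k=yS_1+\sum_{l<k}z^ld_+S_0\subset S_1,\qquad N_k'=\phi S_2+S_1^{<k}\subset S_2 .
\]
The operator $d_-y^{|I|-1}$ maps the part of $N_k$ with marked color $i$ into $F_g$. Indeed, $yS_1$ gives generators with longer intervals, and the other summands give the $e_{I,l}$ with $l<k$. We also have
\begin{equation}\label{Nk}
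z^kyS_1\subset N_k,\qquad z_1N'_k\subset N'_k,\qquad y_1N'_k\subset N'_k,\qquad d_-N_k'\subset N_k .
\end{equation}
The first inclusion follows from \eqref{R2k} and the second from \eqref{R1}. The third follows from Lemma \ref{pass} and $y_1\phi=\phi^2T^{-1}$. The fourth follows from the first, \eqref{R3} and $d_-\phi=yd_-T^{-1}$.

Combining \eqref{R3}, Lemma \ref{pass} and \eqref{Nk}, we get for $\xi\in S_1$ and $b\geq0$
\begin{equation}\label{key1}
z^kd_+^id_-y^b\xi\doteq d_-y_1^bz_2^kd_+^i\xi\pmod{N_k}.
\end{equation}
Put $m=|I|-1$ and apply $d_-y^m$. This gives
\begin{equation}\label{key2}
e_g\,d_-y^b\xi\doteq d_-d_-y_2^my_1^bz_2^kd_+^i\xi\pmod{F_g}.
\end{equation}

\emph{Proof of (1).} Write $g'=(I',k')$ with $I'=[i';j')$, and let $v\in S_0$. The operator $\Theta=d_-d_-\phi^{2m}$ satisfies $\Theta T=\Theta$ by \eqref{R4} and \eqref{R5}.

Suppose $|I'|>|I|$. Then $e_{g'}v=d_-y^{m+1}\xi$ for some $\xi\in S_1$. We have
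\[
d_-d_-y_2^my_1^{m+1}=\Theta T^{-1}\phi=\Theta y_2T^{-1}=d_-y^{m+1}d_-y_1^mT^{-1}.
\]
So the right side of \eqref{key2} lies in $d_-y^{m+1}S_1\subset F_g$.

Suppose $|I'|=|I|$. Then \eqref{key2} reads
\begin{equation}\label{key3}
e_ge_{g'}v\doteq\Theta\,z_1^{k'}z_2^k\,d_+^id_+^{i'}v\pmod{F_g}.
\end{equation}
By \eqref{leib} and \eqref{R4},
\[
z_1^{k'}z_2^k\,d_+^id_+^{i'}v=Tz_1^kz_2^{k'}d_+^{i'}d_+^iv-\delta\,b_+\frac{z_1^{k'}z_2^k-z_1^kz_2^{k'}}{z_2-z_1}\,d_+^{i'}d_+^iv .
\]
If $\delta=1$, then $I'=I$ and $k'<k$, and the polynomial in the last term has degree less than $k$ in $z_2$. In either case, the right side of \eqref{key3} is therefore a combination of elements $\Theta z_1^az_2^ld_+^{i'}d_+^iv$ with $(I',l)\prec g$. Congruence \eqref{key3} holds for any two generators of equal length. Applied to $(I',l)$ and $(I,a)$, it puts such an element in $e_{I',l}S_0+F_{(I',l)}\subset F_g$.

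\emph{Proof of (2).} It suffices to show that
\begin{equation}\label{claim}
z^kd_+^iv\in N_k+J_1\qquad\text{for all }v\in S_0,
\end{equation}
since applying $d_-y^m$ then gives (2). We use induction on the size of $v$. For $v=1$, the claim holds because $z^k-z^{k-r_i}P_i(z)$ has degree less than $k$.

Now let $v=d_-y^bz^{k'}d_+^{i'}v'$. By \eqref{key1},
\[
z^kd_+^iv\doteq d_-y_1^bz_1^{k'}\eta\pmod{N_k},\qquad\eta=z_2^kd_+^id_+^{i'}v' .
\]
By \eqref{Nk} and Lemma \ref{Jstable}, it is enough to prove $\eta\in N'_k+J_2$. Relations \eqref{leib} and \eqref{R4} give, for all $l\geq0$, all colors and all $w\in S_0$,
\begin{equation}\label{swap}
Td_+^{i'}z^ld_+^iw\equiv z_2^ld_+^id_+^{i'}w\pmod{N'_l}.
\end{equation}
Together with $Td_+y\doteq\phi d_+$, this shows that $Td_+N_k\subset N'_k$. By \eqref{swap} again, $\eta\equiv Td_+^{i'}(z^kd_+^iv')$ modulo $N_k'$. The element in parentheses lies in $N_k+J_1$ by induction. Since $Td_+J_1\subset J_2$, we get $\eta\in N'_k+J_2$, which proves \eqref{claim}.
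\end{proof}

\subsection{Proof of the main theorem}\label{secproof}
We first show that the $|e_\bla\rangle$ span $\Vint$, by induction on the degree $\bd\neq0$. Only finitely many intervals have degree at most $\bd$, so the pairs $g$ that can occur are well ordered by $\prec$. We show by induction on $g=([i;j),k)$ that every vector $e_gv$ of degree $\bd$ lies in the span.

If $k\geq r_i$, apply Proposition \ref{straight}(2). If $k<r_i$, the induction on degree lets us assume $v=|e_\bmu\rangle$. Then either $e_ge_\bmu$ is ordered, or the first factor of $e_\bmu$ is some $e_{g'}$ with $g'\prec g$. In the latter case apply Proposition \ref{straight}(1).

Thus the degree $\bd$ part of $\Vint$ is spanned by $\#\{\bla:|\bla|=\bd\}$ vectors. By Proposition \ref{onto} and Lemma \ref{dual}, their images under $\Phi$ span a free module of exactly that rank. The images are therefore a basis. Hence the vectors are independent and $\Phi$ is bijective, which is (1). Part (2) follows because the pairing in Lemma \ref{dual} is perfect. \qed

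\medskip
Corollary \ref{corspec} follows because presentations and perfect pairings are preserved by base change. For Corollary \ref{corPBW}, the same induction with only Proposition \ref{straight}(1) shows that ordered monomials span $S_0$. Taking $\br=0$, so that $S_0=U^+$, gives spanning over $\BZ_q$. Any finite set of ordered monomials is independent, by Theorem \ref{main} with all $r_i$ large.

\section{Dual Verma modules of \texorpdfstring{$\CW^\br$ and $\glnhat$}{W-algebras and quantum affine gl(n)}}\label{secspec}
The papers \cite{NAff,NPar,Shen} use parameters $q$ and $p$ (also written $\overline q$) with $q_1=q^2$ and $q_2^n=p^2$. Their weights of color $i$ are ours divided by $q_2^i$, and they adjoin square roots of the framing weights. Their coefficient ring and ours lie in a common ring that is free over both, so statements about bases pass between them. They also twist the pairing by a line bundle and by invertible monomials. This preserves the lattices $\Kint$ and $\Kcpt$ and their duality.

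\subsection{Deformed \texorpdfstring{$W$}{W}-algebras}
We recall what we need from \cite[Theorem 1.1 and Sections 2--3]{NPar}. Let $\BF=\BQ(q,p^{1/n})$. The upper half of the shifted quantum toroidal algebra is an $\BF$-algebra
\[
U^{+,\uparrow}\otimes\BF[\psi_{i,b}]\otimes U^{-,\uparrow}.
\]
Its outer factors contain elements $\mathsf e_{[i;j),a}$ and $\mathsf f_{[i;j),a}$ for $a\geq1$. The algebra $\CW^\br$ is the quotient of its completion by the elements
\begin{equation}\label{Wrel}
W^k_{ji}=\sum_{s\leq\min(i,j)}\pm q^{\ast}\sum_{a+b+c=k+r_s-r_i}\mathsf e_{[s;j),a}\,\psi_{s,b}\,\mathsf f_{[s;i),c}\qquad(k>r_i).
\end{equation}
Here $\mathsf e_{[s;s),a}=\mathsf f_{[s;s),a}=\delta_{a,0}$, and the signs and powers of $q$ will not matter. This algebra acts on $\Kloc$.

To compare with our notation, multiply \eqref{kernel} by $\prod_ax_a\prod_{a\neq b}\omega(x_a,x_b)^{-1}$. This turns $e_{I,k}$ into a nonzero multiple of $\mathsf e_{I,k+1}$. The generators of $U^{+,\uparrow}$ are obtained in the same way from words in $y$ and $z$ placed between $d_-$ and $d_+$, and these lie in $U^+$ by Lemma \ref{Sstable}. So $U^{+,\uparrow}$ is $U^+\otimes\BF$, with the product twisted by powers of $q$ that depend only on degrees. Up to invertible scalars and conjugation by line bundles, the three factors act on $\Kloc$ by our operators $e$, the coefficients of $z^{-r_i}\psi_i(z)$, and our operators $f$. In particular, $\CW^\br$ preserves both lattices once scalars are extended to $\BF$.

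Let $\Bbbk$ be a field containing $\BF$, and give the framing parameters arbitrary values in $\Bbbk^\times$. The \emph{Verma module} of $\CW^\br\otimes\Bbbk$ is the universal module generated by a vector $v$ with two properties. It is killed by all sums, finite or infinite, of terms ending in a lowering operator. The $\psi_{i,b}$ act on it by the same scalars as on the vacuum.

\begin{corollary}\label{corW}
For every $\br$ and all values of the framing parameters, $\Kcpt\otimes\Bbbk$ is the Verma module of $\CW^\br\otimes\Bbbk$, and $\Kint\otimes\Bbbk$ is its contragredient dual.
\end{corollary}

\begin{proof}
By the triangular decomposition, the Verma module $\Delta$ is generated from $v$ by $U^{+,\uparrow}$. Apply \eqref{Wrel} with $j>i$ to $v$. Only the terms with $s=i$ survive, so $\sum_b\mathsf e_{[i;j),k-b}\psi_{i,b}v=0$ for $k>r_i$. Since $\psi_i(z)=P_i(z)$ on the vacuum, these are the relations \eqref{trunc}. We obtain maps
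\[
\Vint\otimes\Bbbk\twoheadrightarrow\Delta\to\Kcpt\otimes\Bbbk.
\]
Up to the normalizations above, their composite is $\Phi$, which is bijective. Hence both maps are isomorphisms. The second assertion follows from Lemma \ref{dual}.
\end{proof}

\begin{remark}
The algebra $\CW^\br$ is defined in \cite{NPar} only over $\BF$. At special values of $q_1,q_2$, our result for general $\br$ is Corollary \ref{corspec}. There all three families of operators act, but the Verma module is presented over the positive half only. We do not give a presentation of the full integral algebra.
\end{remark}

\subsection{The critical level and roots of unity}
Let $n\geq2$ and $\br=(1,\dots,1)$. Let $U$ be the RTT integral form of $\glnhat$. It is generated over $\BZ[q^{\pm1}]$ by the root generators $e_{[i;j)}$, $f_{[i;j)}$ and the Cartan elements $\psi_i^{\pm1}$, $c^{\pm1}$. We use the following facts from \cite{NTor,NAff} and \cite[Section 2]{Shen}.
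\begin{itemize}
\item The RTT relations give a triangular decomposition of $U$, and the PBW monomials in the $e_{[i;j)}$ span its positive half over $\BZ[q^{\pm1}]$. These monomials are indexed by the fixed points.
\item The algebra acts on $\Kloc$ with $c=q^np$, and the critical level is $p=1$. The adjoint of $x$ under the Shapovalov pairing is $\tau(x)$, where $\tau$ is the anti-involution coming from the shuffle algebra.
\item The operator $f_{[i;j)}$ is pullback along a proper map, followed by multiplication by a non-localized class and a pushforward.
\end{itemize}
The shuffle formula for $e_{[i;j)}$ has the factors $(1-x_{a+1}/tx_a)^{-1}$ in place of the factors $(x_{a+1}-tx_a)^{-1}$ in \eqref{kernel}. So it acts as $d_-(yz)^{j-i-1}d_+^i$, up to a unit in each degree.

\begin{corollary}\label{corgl}
The algebra $U$ preserves $\Kcpt$, and $\tau(U)$ preserves $\Kint$. Specialize $q$, $p$ and the framing parameters to arbitrary units of a commutative ring $\Bbbk$. Then $\Kcpt\otimes\Bbbk$ is the Verma module of $U\otimes\Bbbk$ whose lowest weight is that of the vacuum. The module $\Kint\otimes\Bbbk$, with $x\in U$ acting on the right by $\tau(x)$, is its graded dual.
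\end{corollary}

\begin{proof}
Since $z$ is invertible on K-theory and $r_i=1$, Lemma \ref{flip} reads
\[
K_\sT(\fZ^\circ_{\bd+\varsigma_i,i})=d_+^iK_\sT(\fL_\bd)+yz\,K_\sT(\fZ^\circ_{\bd,i-1}).
\]
The proof of Proposition \ref{onto} then shows that the $e_{[i;j)}$ generate $\Kcpt$ from the vacuum. So their PBW monomials span $\Kcpt$, and they form a basis by counting ranks. By Lemma \ref{dual}, this recovers \cite[Theorem 4.1]{Shen}.

By the third fact above, $f_{[i;j)}$ sends a class supported on the core to a class with proper support. Such a class pairs integrally with $\Kint$, so it lies in $\Kcpt$ by Lemma \ref{dual}. Thus $U$ preserves $\Kcpt$, and dually $\tau(U)$ preserves $\Kint$.

The Verma module of $U\otimes\Bbbk$ is spanned by the PBW vectors. Its natural map to $\Kcpt\otimes\Bbbk$ sends them to a basis, so this map is an isomorphism. The last claim follows from Lemma \ref{dual}.
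\end{proof}

\begin{remark}
The poles at the critical level found in \cite{Shen} arise when $f_{[i;j)}$ itself acts on $\Kint$. In Corollary \ref{corgl}, the lowering operators on $\Kint$ are the $\tau(e_{[i;j)})$ and the raising operators are the $\tau(f_{[i;j)})$. For simple roots these are the usual operators. Once this change is made, the corollary can also be deduced from Shen's basis theorem and Lemma \ref{dual}.
\end{remark}

\end{document}
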